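# A short proof of the Gamma conjecture for Apéry limits of Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkin and Iritani proved by mirror symmetry that the Apéry limits of every Grassmannian are given by its Gamma class. We derive this theorem from the quantum Pieri rule, using a one-variable integral and a 2×2 determinant. An independent appendix proves their theorems on Gamma conjecture I for toric manifolds, toric complete intersections and hyperplane sections.

## 1. Introduction

Let $G=\mathrm{Gr}(r,n)$. By duality we may assume $1\le r\le n/2$. Put $H=H^*(G,\mathbb C)$ and let $h$ be the hyperplane class, so that $c_1(G)=nh$. The Gamma class is $\widehat\Gamma=\prod\Gamma(1+\delta)$, where $\delta$ runs over the Chern roots of $TG$. Write Givental's $J$-function as
$$J=q^{h}\sum_{d\ge0}J_d\,q^d,\qquad q=t^n .$$

We regard homology classes as linear forms on $H$. Thus $\mathrm{pt}$ extracts the $H^0$-component, and $c_1(G)\cap\alpha=0$ means that $\alpha$ vanishes on $hH$.

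For a set $K$ of $r$ distinct roots of $z^n=(-1)^{r-1}$, let $z_K$ be the sum of its elements. Put
$$\tau=\frac{\sin(\pi r/n)}{\sin(\pi/n)},\qquad \rho=\max\{|z_K|: K\text{ is not consecutive on the circle}\},$$
with $\rho=0$ if there is no such $K$.

**Theorem 1.** *We have $\mathrm{pt}(J_d)>0$ for all $d$. For every $\alpha\in H_*(G,\mathbb C)$ with $c_1(G)\cap\alpha=0$,*
$$\lim_{d\to\infty}\frac{\alpha(J_d)}{\mathrm{pt}(J_d)}=\alpha(\widehat\Gamma).$$
*More precisely,*
$$\limsup_{d\to\infty}\left|\frac{\alpha(J_d)}{\mathrm{pt}(J_d)}-\alpha(\widehat\Gamma)\right|^{1/d}\le(\rho/\tau)^n<1 .$$

The limit formula is Gamma conjecture I′ for $G$. It is the main unconditional theorem of Galkin and Iritani [GI, Theorem 9.20].

### Previous work

The case $\mathrm{Gr}(2,5)$ contains Apéry's approximations to $\zeta(2)$. Golyshev [Go] treated $\mathrm{Gr}(2,n)$, and Galkin [Ga] computed many cases numerically. Galkin, Golyshev and Iritani [GGI] proved Gamma conjecture I for $G$, which concerns the limit $t\to+\infty$. Their results give the formula above only along a subsequence.

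The only proof of the full formula that I know is the one in [GI, §9]. It uses:

- the abelian/non-abelian correspondence for $J$-functions, and a comparison of $K$-groups by Grothendieck–Riemann–Roch;
- Iritani's identification of $K$-classes with Lefschetz thimbles;
- analytic continuation of transforms of vanishing periods;
- the Marsh–Rietsch mirror theorem, with a superadditivity argument, to bound $\mathrm{pt}(J_d)$ from below.

Later, Chow [Ch] proved Gamma conjecture I for all flag varieties using the Rietsch mirror. Hugtenburg [Hu] and Hau [Ha] studied the opposite passage, from asymptotics of the coefficients to the limit $t\to+\infty$.

### What is new

The proof is new, and it uses none of the tools just listed. It also needs no asymptotic theory of irregular differential equations. The rate in Theorem 1 is not stated in [GI], although it could be extracted from their argument.

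We work with the linear recurrence behind the $J_d$. Let $u_d$ and $v_d$ be its solutions starting from $\alpha$ and $\mathrm{pt}$. We construct small vectors $w_d$ satisfying the exact identities
$$u_d(w_d)=\alpha(\widehat\Gamma),\qquad v_d(w_d)=1 .$$
The second identity supplies the lower bound on the denominator. Together they bound the error by $\|u_d\wedge v_d\|\,\|w_d\|^2$, so crude upper bounds finish the proof.

Several ingredients are borrowed. The exterior-power description of $G$ is in [BCK, GM]. Mellin–Barnes solutions for projective space are classical (see [Gu]), and exterior products of solutions are used in [GGI, CV]. Bloch and Vlasenko [BV] relate Apéry-type constants to Mellin transforms of solutions of the adjoint equation. Estimating a ratio of two solutions by their determinant is familiar from Apéry's proof.

## 2. Two standard facts

Write $\theta=q\,d/dq$, and let $\star_q$ be the small quantum product.

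**The quantum differential equation** [CK, Chapter 10]. There are $U_d\in\operatorname{End}H$, with $U_0=1$, such that $U=q^h\sum_d U_dq^d$ satisfies
$$\theta U=U\circ(h\star_q),\qquad J=U(1).\tag{1}$$

**The quantum Pieri rule** [Be]. We have $h\star_q=N+qQ$, where $N$ and $Q$ act on Schubert classes as follows:

- $N\sigma_\lambda=h\sigma_\lambda$ is the sum of the $\sigma_\mu$ obtained by adding one box to $\lambda$;
- $Q\sigma_\lambda=\sigma_{(\lambda_2-1,\dots,\lambda_r-1,0)}$ if $\lambda_1=n-r$ and $\lambda_r\ge1$, and $Q\sigma_\lambda=0$ otherwise.

Thus $N$ and $Q$ are nonnegative matrices, of complex degrees $1$ and $1-n$.

We restate this rule. Let $x_1,\dots,x_r$ be the Chern roots of the dual tautological bundle $S^*$. Identify $\bigwedge^r\big(\mathbb C[x]/(x^n)\big)$ with $H$ by
$$f_1\wedge\dots\wedge f_r\longmapsto\frac{\det(f_j(x_k))}{\prod_{j<k}(x_j-x_k)} .\tag{2}$$
This sends $x^{\lambda_1+r-1}\wedge\dots\wedge x^{\lambda_r}$ to $\sigma_\lambda$. The Pieri rule says that $N+qQ$ is induced, by the Leibniz rule, from the operator
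$$A_q:\quad x^k\mapsto x^{k+1}\quad(k<n-1),\qquad x^{n-1}\mapsto(-1)^{r-1}q .$$

Finally, put $\varphi_j=\pi(r+1-2j)/n$ for $1\le j\le r$. The $e^{i\varphi_j}$ are consecutive roots of $z^n=(-1)^{r-1}$, with sum $\sum_j\cos\varphi_j=\tau$. Since $r\le n/2$, we have $|\varphi_j|<\pi/2$.

Below, $C$ denotes constants independent of $d$ and $t$.

## 3. A decaying solution

**Lemma 2.** *There is a function $W:(0,\infty)\to H$ such that*

1. $\theta W=-(N+qQ)W$;
2. $W=q^{-h}\widehat\Gamma+o(1)$ *as* $q\to0$;
3. $W=O(t^Ce^{-n\tau t})$ *as* $q=t^n\to\infty$.

*Proof.* For $\varphi\in\{\varphi_1,\dots,\varphi_r\}$ define $y_\varphi=\sum_{k=0}^{n-1}y_kx^k$ by
$$y_k(q)=\frac1{2\pi i}\int_{\operatorname{Re}s=c}\Gamma(1+s)^n\,e^{in\varphi s}\,q^{-s}\,\frac{ds}{s^{k+1}},\qquad c>0 .$$
Euler's integral gives $\Gamma(s+2)e^{i\varphi(s+2)}=\int_0^\infty \exp(-\xi e^{-i\varphi})\,\xi^{s+1}d\xi$. Taking absolute values, we obtain
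$$|\Gamma(1+s)e^{i\varphi s}|\le\frac{\Gamma(c+2)(\cos\varphi)^{-c-2}}{|1+s|}\qquad(\operatorname{Re}s=c>-1).\tag{3}$$
As $n\ge2$, this bound gives convergence and independence of $c>0$. It also justifies the differentiation and contour shifts below. Set
$$W=(2\pi i)^{-\binom r2}\,y_{\varphi_1}\wedge\dots\wedge y_{\varphi_r}.$$

*Property 1.* Clearly $\theta y_k=-y_{k-1}$ for $k\ge1$. The substitution $s\mapsto s-1$, with $\Gamma(s)=\Gamma(1+s)/s$, gives $\theta y_0=-(-1)^{r-1}q\,y_{n-1}$. Hence $\theta y_\varphi=-A_qy_\varphi$, and the Leibniz rule applies.

*Property 2.* Move the contour to $\operatorname{Re}s=-1/2$. The residue at $s=0$ gives
$$y_\varphi=\Gamma(1+x)^ne^{in\varphi x}q^{-x}+O(q^{1/2}).$$
By Vandermonde's formula, $\det(e^{in\varphi_jx_k})=\prod_{j<k}2i\sin\pi(x_j-x_k)$. So (2) yields
$$W=q^{-h}\prod_j\Gamma(1+x_j)^n\prod_{j<k}\frac{\sin\pi(x_j-x_k)}{\pi(x_j-x_k)}+O(q^{1/2}|\log q|^C).$$
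The expression multiplying $q^{-h}$ is $\widehat\Gamma$, because $[TG]=n[S^*]-[S^*\otimes S]$ and $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$.

*Property 3.* For large $t$ take $c=t\cos\varphi$. By (3) and Stirling's formula,
$$|y_k|\le C\big(\Gamma(c+2)\,c^{-c}\big)^n=O(t^{C}e^{-nt\cos\varphi}).$$
Multiply these bounds and use $\sum_j\cos\varphi_j=\tau$. ∎

## 4. Proof of Theorem 1

The hypothesis on $\alpha$ is $\alpha N=0$. By (1), the linear forms $a_d=\alpha\circ U_d$ satisfy
$$a_0=\alpha,\qquad a_d(d-N)=a_{d-1}Q,\qquad a_d(1)=\alpha(J_d).\tag{4}$$
For $d\ge1$, let $R_d$ act on $H^{2k}(G)$ as multiplication by $d^k$, and put
$$u_d=d!^{\,n}\,a_dR_d^{-1}.$$
Write $b_d$ and $v_d$ for the forms $a_d$ and $u_d$ in the case $\alpha=\mathrm{pt}$. The ratio in Theorem 1 is then $u_d(1)/v_d(1)$.

Give $H$ the $\ell^1$ norm in the Schubert basis, and give linear and bilinear forms the corresponding operator norms.

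### Step 1. A conserved pairing

We construct $w_d\in H$, independent of $\alpha$, such that
$$u_d(w_d)=\alpha(\widehat\Gamma),\qquad v_d(w_d)=1,\qquad \|w_d\|=O(d^C\tau^{-nd}).\tag{5}$$

By Lemma 2, the moments $m_d=\int_0^\infty W(q)\,q^{d-1}dq$ converge for $d\ge1$. Integration by parts gives $(d-N)m_d=Qm_{d+1}$. Together with (4), this shows
$$a_dQm_{d+1}=a_d(d-N)m_d=a_{d-1}Qm_d=\dots=\alpha Qm_1 .$$
Since $\alpha N=0$, Lemma 2 also gives
$$\alpha Qm_1=-\int_0^\infty\frac{d}{dq}\,\alpha(W)\,dq=\alpha(\widehat\Gamma).$$
As $\mathrm{pt}(\widehat\Gamma)=1$, the vector $w_d=d!^{-n}R_dQm_{d+1}$ satisfies both identities in (5).

By the decay of $W$, for some fixed integer $k$ we have
$$\|m_{d+1}\|\le C+C\int_0^\infty t^{nd+k}e^{-n\tau t}dt=O\big((nd+k)!\,(n\tau)^{-nd}\big).$$
The bound in (5) now follows from $(nd)!\le n^{nd}\,d!^{\,n}$.

### Step 2. The denominator is large

By (4), $b_d=b_{d-1}Q\sum_{k\ge0}N^k/d^{k+1}$. Hence every $b_d$ is nonnegative on Schubert classes.

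The equation $d\,b_d=b_dN+b_{d-1}Q$ then gives $b_d(\sigma_\mu)\le d\,b_d(\sigma_\lambda)$ whenever $\mu$ is $\lambda$ with one box added. Thus $0\le v_d(\sigma_\lambda)\le v_d(1)$ for all $\lambda$, and
$$1=v_d(w_d)\le v_d(1)\,\|w_d\| .\tag{6}$$
In particular, $\mathrm{pt}(J_d)>0$.

### Step 3. The two solutions are almost parallel

We show that $\rho<\tau$ and
$$\limsup_{d\to\infty}\|u_d\wedge v_d\|^{1/d}\le(\tau\rho)^n .\tag{7}$$

By homogeneity, $R_dNR_d^{-1}=dN$ and $R_dQR_d^{-1}=d^{1-n}Q$. So for $d\ge2$ the recurrence (4) becomes $u_d=u_{d-1}M_d$, and likewise $v_d=v_{d-1}M_d$, where
$$M_d=R_{d-1}R_d^{-1}M,\qquad M=Q(1-N)^{-1}.$$
Note that $M_d\to M$.

The eigenvalues of $A_q$ are the numbers $tz$ with $z^n=(-1)^{r-1}$, so those of $N+qQ$ are the $tz_K$. Since $\det(1-N)=1$,
$$\det(1-qM)=\det(1-N-qQ)=\prod_K(1-tz_K).\tag{8}$$

If $K$ maximises $|z_K|$, it consists of $r$ roots with the largest projections in the direction of $z_K$. Otherwise, exchanging one root would increase $|z_K|$. Such roots are consecutive. The $n$ consecutive sets have sums $\tau e^{2\pi ik/n}$, so $\rho<\tau$.

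These $n$ sets contribute the factor $1-\tau^nq$ to (8). Therefore $\tau^n$ is a simple eigenvalue of $M$, and all other eigenvalues have modulus at most $\rho^n$. It follows that $\bigwedge^2M$ has spectral radius at most $(\tau\rho)^n$.

Given $\varepsilon>0$, choose a norm on $\bigwedge^2H^*$ in which $\bigwedge^2M$ has norm less than $(\tau\rho)^n+\varepsilon$. The same bound holds for $\bigwedge^2M_d$ when $d$ is large. Iterating the recurrence proves (7), since all norms on this space are equivalent.

### Step 4. Conclusion

By (5) and (6),
$$\left|\frac{u_d(1)}{v_d(1)}-\alpha(\widehat\Gamma)\right|=\frac{|u_d(1)\,v_d(w_d)-u_d(w_d)\,v_d(1)|}{v_d(1)}\le\|u_d\wedge v_d\|\,\|w_d\|^2 .$$
By (5) and (7), the $d$-th root of the right side has upper limit at most $(\tau\rho)^n\tau^{-2n}=(\rho/\tau)^n<1$. This proves Theorem 1. ∎

**Example.** On $\mathrm{Gr}(2,5)$, let $\alpha(\sigma_2)=1$ and $\alpha(\sigma_{11})=-1$, with $\alpha$ zero on the other Schubert classes. Then $\alpha(\widehat\Gamma)=\zeta(2)$, and (4) gives Apéry's fractions $5/3$ and $125/76$ for $d=1,2$. Here $(\rho/\tau)^5=\big(\tfrac{\sqrt5-1}2\big)^{10}$, which is Apéry's rate.

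## Appendix. The conditional theorems of [GI]

This appendix is not used above, and its notation is independent. It proves Theorems 6.3, 7.5 and 8.3 of [GI].

### A. Toric manifolds and toric complete intersections

The proofs in [GI] quote Iritani's integral representations [I1, I2]. We prove the required representation directly. For related uses of Fourier transforms and polytope volumes, see [AFW, AGIS].

Let $X$ be a projective toric manifold of dimension $\nu$, with primitive ray generators $b_i$ and divisor classes $D_i$. Partition the indices as $I_0\sqcup\dots\sqcup I_l$, and put
$$L_k=\sum_{i\in I_k}D_i,\qquad f_k=\sum_{i\in I_k}x^{b_i}.$$
Assume that $L_0$ is ample and the other $L_k$ are nef. Let $Y$ be a transverse complete intersection of classes $L_1,\dots,L_l$, with $Y=X$ if $l=0$. Then $c_1(Y)=L_0|_Y$. Let $Z\subset\mathbb R_{>0}^\nu$ be the set $f_1=\dots=f_l=1$, with the measure $\omega=\prod_{k\ge1}\delta(1-f_k)\,dx/x$.

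For $p\in H^2(X,\mathbb R)$, let $W(p)$ be the standard fundamental solution of $\partial_aW=-a\star_pW$ applied to $\widehat\Gamma_Y$. Its leading term is $e^{-p}\widehat\Gamma_Y$. Givental's mirror theorem [Gi] gives $\int_YW=e^{c(p)}P(p)$, where
$$P(p)=\int_Y\widehat\Gamma_Y\sum_{d\text{ effective}}e^{-p+p\cdot d}\prod_{k\ge1}\prod_{j=1}^{L_k\cdot d}(L_k-j)\prod_i\frac{\prod_{j\le0}(D_i-j)}{\prod_{j\le D_i\cdot d}(D_i-j)} .$$
Here $c(p)$ is a finite linear combination of the $e^{p\cdot d}$ with $L_0\cdot d=1$, so $c(L_0\log t)=c_0t$. Put $T_{\rm con}=\inf_Zf_0-c_0$.

**Theorem A.** *As $t\to+\infty$, we have $W(L_0\log t)=O(t^Ce^{-T_{\rm con}t})$.*

The hypotheses of [GI, Theorems 6.3 and 7.5] make $T_{\rm con}$ the spectral radius and a simple eigenvalue of $c_1(Y)\star_0$, on the even cohomology or on its ambient part. In that situation, this bound is by definition Gamma conjecture I.

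*Proof.* A primitive collection $\Pi$ is a minimal set of rays that does not span a cone. The products $\prod_{i\in\Pi}D_i$ generate the kernel of $\operatorname{Sym}H^2(X)\to H^*(X)$. Each $\Pi$ has a nonzero effective class $\beta$ with $D_i\cdot\beta=1$ for $i\in\Pi$ and $D_i\cdot\beta\le0$ otherwise [Ba].

Since $L_0\cdot\beta>0$, every $\Pi$ meets $I_0$. So the rays outside $I_0$ span a cone, and hence the $D_i$ with $i\in I_0$ span $H^2(X)$.

*The integral.* For $p=\sum_{i\in I_0}p_iD_i$ put
$$F(p)=\int_Z\exp\Big(-\sum_{i\in I_0}e^{p_i}x^{b_i}\Big)\,\omega .$$
This is the density of the image, under $y\mapsto\sum_iD_i\log y_i$, of the measure
$$\prod_{i\in I_0}e^{-y_i}\prod_{k\ge1}\delta\Big(1-\sum_{i\in I_k}y_i\Big)\prod_i\frac{dy_i}{y_i}$$
on the positive orthant. For $s\in H_2(X,\mathbb C)$ with all $\operatorname{Re}D_i\cdot s>0$, Euler's and Dirichlet's integrals therefore give
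$$\int F(p)e^{p\cdot s}dp=\frac{g(s)}{\prod_iD_i\cdot s},\qquad g(s)=\frac{\prod_i\Gamma(1+D_i\cdot s)}{\prod_{k\ge1}\Gamma(L_k\cdot s)} .\tag{9}$$

The function $g$ is holomorphic where all $\operatorname{Re}D_i\cdot s>-1$. By Stirling's formula, it is bounded by a polynomial times $\exp(-\frac\pi2\sum_{i\in I_0}|\operatorname{Im}D_i\cdot s|)$, locally uniformly in $\operatorname{Re}s$. So it decays exponentially in $\operatorname{Im}s$.

Fourier inversion now shows that $g(s)=\int\gamma(\xi)e^{\xi\cdot s}d\xi$ for a Schwartz function $\gamma$, and that $F$ is smooth. (Inversion holds at every point because $F$ is monotone in each $p_i$.)

*Its leading term.* Let $V(\lambda)$ be the lattice-normalised volume of $\{u_i\ge0,\ \sum u_iD_i=\lambda\}$. Then $\int V(\lambda)e^{-\lambda\cdot s}d\lambda=1/\prod_iD_i\cdot s$, so (9) says
$$F(p)=\int\gamma(\xi)\,V(\xi-p)\,d\xi .$$
The function $V$ has polynomial growth, and it equals $\int_Xe^\lambda$ on the ample cone. The moments of $\gamma$ are given by the Taylor series of $g$. Hence replacing $V$ by this polynomial turns the convolution into
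$$\int_Xe^{-p}\prod_i\Gamma(1+D_i)\prod_{k\ge1}\frac{L_k}{\Gamma(1+L_k)}=\int_Ye^{-p}\,\widehat\Gamma_Y ,$$
which is the $d=0$ term of $P$.

At $p=L_0\log t$ with $t\to0$, the replacement affects only $|\xi|\ge\varepsilon|\log t|$, for a fixed $\varepsilon>0$. Derivatives can be moved onto $\gamma$. So $F-P$ and all its derivatives are $O(|\log t|^{-A})$ there, for every $A$.

*The equality $F=P$.* Put $\hat a=-\partial_a$. For each $\Pi$, both $F$ and $P$ are annihilated by
$$\prod_{i\in\Pi}\hat D_i-e^{p\cdot\beta}\prod_{i\notin\Pi}\ \prod_{0\le j<-D_i\cdot\beta}(\hat D_i+j)\ \prod_{k\ge1}\prod_{j=1}^{L_k\cdot\beta}(\hat L_k-j).$$
For $P$, compare the terms $d$ and $d+\beta$. For $F$, shift $s$ by $\beta$ in (9).

The second summand has order $|\Pi|-L_0\cdot\beta<|\Pi|$. Since $H^{2\nu+2}(X)=0$, every derivative of $F-P$ of order $\nu+1$ is thus a combination of lower derivatives, with coefficients that are linear in the $e^{p\cdot\beta}$.

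Let $\Phi(t)$ be the vector of derivatives of $F-P$ of order at most $\nu$, evaluated at $L_0\log t$. It solves a linear system $t\Phi'=(N_0+O(t))\Phi$ with $N_0$ nilpotent. As $t\to0$, the vector $\Psi=t^{-N_0}\Phi$ tends to $0$ and satisfies $\|\Psi'\|\le C|\log t|^C\|\Psi\|$. Grönwall's inequality gives $\Phi\equiv0$. So $F$ and $P$ agree, with all derivatives, along this line.

*Decay.* For $t\ge1$, each derivative of $F$ at $L_0\log t$ is bounded by
$$C\int_Z(1+tf_0)^Ce^{-tf_0}\omega=O(t^Ce^{-t\inf_Zf_0}).$$
Hence $\int_YW$ and its derivatives satisfy the bound in the theorem.

Call a class on $Y$ ambient if it is restricted from $X$. The $L_k$ are globally generated, so the universal complete intersection is a projective bundle over $X$. By Deligne's fixed-part and semisimplicity theorems [De, §4], the ambient classes are exactly the monodromy invariants, and the Poincaré pairing is nondegenerate on them. By monodromy invariance they are closed under $\star_p$, so $W$ is ambient.

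For an ambient class $\phi$ and $a\in H^2(X)$,
$$\int_YWa\phi=-\partial_a\int_YW\phi-\int_YW\,(a\star_p\phi-a\phi).$$
The last bracket is a finite sum of ambient classes of lower degree than $a\phi$, with coefficients $e^{p\cdot d}$. Divisors generate the ambient classes. By induction on degree, every $\int_YW\phi$ and all its derivatives satisfy the bound. Hence so does $W$. ∎

### B. Hyperplane sections

Let $X$ be a Fano manifold of dimension $\nu$ with $c_1(X)=rh$. Let $Y\in|ah|$ be smooth, with $0<a<r$. Write $J_X(t)=\sum_dJ_d\,t^{r(h+d)}$. The quantum Lefschetz theorem [CG] gives a constant $c_0$ such that
$$J_Y(t)=e^{-c_0t}\sum_d(ah+1)\cdots(ah+ad)\,J_d|_Y\;t^{(r-a)(h+d)} .$$

**Theorem B** [GI, Theorem 8.3]. *Suppose $t^{\nu/2}e^{-Tt}J_X(t)\to B\,\widehat\Gamma_X$ with $B\ne0$ and $T>0$. Define $T_0>0$ by $(T_0/(r-a))^{r-a}=a^a(T/r)^r$. Then $t^{(\nu-1)/2}e^{-(T_0-c_0)t}J_Y(t)$ tends to a nonzero multiple of $\widehat\Gamma_Y$.*

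The argument is that of [GI], shortened by using positivity of the kernel.

*Proof.* Put $\kappa=a/r$. The series $t^{-rh}J_X$ has exponential type and $\kappa<1$, so termwise integration gives
$$\Gamma(1+ah)\,e^{c_0t}J_Y(t)=t\int_0^\infty e^{-ty}J_X(ty^\kappa)|_Y\,dy .$$
The function $Ty^\kappa-y$ has a unique maximum, which is nondegenerate and equals $T_0$. Fix $\delta>0$ with $T\delta^\kappa<T_0$.

Since $\|J_X(u)\|\le C(1+|\log u|)^\nu e^{Tu}$ for $u>0$, the range $y<\delta$ contributes $O(t^2e^{T\delta^\kappa t})$, which is negligible. On $y\ge\delta$ the hypothesis applies uniformly. By positivity of the scalar integrand, this range contributes
$$\big(B\,\widehat\Gamma_X|_Y+o(1)\big)\;t^{1-\nu/2}\int_\delta^\infty y^{-\kappa\nu/2}e^{t(Ty^\kappa-y)}dy .$$
By Laplace's method, the last integral is asymptotic to a positive multiple of $t^{-1/2}e^{T_0t}$. Finally, $\widehat\Gamma_Y=\widehat\Gamma_X|_Y/\Gamma(1+ah)$. ∎
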